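\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\def\E{\mathbb{E}}
\def\e{{\rm e}}
\def\WM{W_{\rm M}}
\def\Rs{R_{\rm s}}
\def\Cs{C_{\rm s}}
\def\lC{\underline{C}}
\def\uC{\overline{C}}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cD{{\cal D}}\def\cQ{{\cal Q}}
\def\cS{{\cal S}}\def\cT{{\cal T}}\def\cX{{\cal X}}\def\cY{{\cal Y}}
\def\cZ{{\cal Z}}\def\cU{{\cal U}}
\def\dotle{\mathrel{\dot{\le}}}
\def\dotge{\mathrel{\dot{\ge}}}

\begin{document}
\title{Optimal Secrecy Exponents for the Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fastest exponential decay of the information leaked to the
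eavesdropper that any reliable wiretap code can achieve. For every
discrete memoryless wiretap channel we prove a single-letter converse
that applies to all stochastic encoders. We also prove an achievable
exponent that is at least as large as the exact exponents of both i.i.d.\
and constant-composition random codes. The gain comes from occasionally
sending a decoy that does not depend on the message. The two bounds
coincide on an interval of rates ending at the secrecy capacity for almost
every degraded channel, for almost every more capable channel, and, outside
a zero-variance case, whenever the legitimate receiver's channel is
deterministic. For some pairs of erasure channels they coincide at every
rate. It follows that the classical ensembles are optimal at high rates
for binary symmetric channels, and that both can be strictly suboptimal at
every rate when the eavesdropper has a Z-channel.
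\end{abstract}

\begin{IEEEkeywords}
Wiretap channel, Secrecy exponent, Sphere-packing bound, R\'enyi divergence
\end{IEEEkeywords}

\section{Introduction}
In the wiretap channel of Wyner \cite{wyner} and of Csisz\'ar and K\"orner
\cite{ck78}, Alice's input reaches Bob through a discrete memoryless channel
$\WM\colon\cX\to\cY$ and reaches Eve through another one,
$W\colon\cX\to\cZ$. A \emph{code} of block-length $n$ and rate $\Rs$ has a
message set $\cS$ of size $\lceil\e^{n\Rs}\rceil$, an arbitrary stochastic
encoder $P_{X^n|S}$, and disjoint decoding sets $\cD_s\subseteq\cY^n$. The
message $S$ is uniform unless we say otherwise. At rates below the secrecy
capacity
\[
 \Cs=\max_{P_{UX}}\{I(U;Y)-I(U;Z)\},
\]
Bob can decode reliably while the leakage $I(S;Z^n)$ decays exponentially.
We ask for the best exponent.

\begin{definition}\label{def:eta}
For $0<\Rs<\Cs$, the \emph{optimal secrecy exponent} $\eta^*(\Rs)$ is the
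supremum of
\[
 \liminf_{n\to\infty}-\frac1n\log I(S;Z^n)
\]
over all sequences of codes of rate $\Rs$ whose error probability tends to
zero. The encoder's randomness is not limited.
\end{definition}

Lower bounds on $\eta^*$ were obtained from i.i.d.\ random codes in
\cite{hayashi06,hayashi11,han14} and from constant-composition random codes
in \cite{hm11}. Bastani Parizi, Telatar and Merhav \cite{btm} then found
the exact exponent of the average leakage for both ensembles, and observed
that neither is always the better one. Their converse concerns the average
over these two ensembles. It leaves open whether other codes leak less.

\subsection{Contribution and Paper Outline}
We strengthen both halves of the main theorem of \cite{btm}. The ensemble
converse is replaced by a converse for all codes, and the two achievable
exponents are replaced by one that dominates both
(Theorems~\ref{thm:bounds} and~\ref{thm:compare}). For large classes of
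channels the new bounds meet (Theorems~\ref{thm:exact}
and~\ref{thm:generic}). In particular, for almost every degraded channel
and all rates in an interval ending at $\Cs$,
\begin{equation}\label{eq:headline}
 \eta^*(\Rs)=\max_{0\le\lambda\le1}\ \max_{P,\,Q}\
 \lambda\Bigl[I(P,\WM)-\Rs-\sum_xP(x)D_{1+\lambda}(W(\cdot|x)\|Q)\Bigr].
\end{equation}
Here $D_{1+\lambda}$ is the R\'enyi divergence, $P$ is an input
distribution, and $Q$ is any output distribution of $W$, not necessarily
the one induced by $P$. To our knowledge, the optimal secrecy exponent had
not previously been determined for such classes. We do not determine it for
all channels and all rates; Section~\ref{sec:concl} describes what is left.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:change} shows
that a code with exponentially small leakage remains partly secret when
Eve's channel is changed. Section~\ref{sec:main} states the main results
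and compares them with those of \cite{btm}. The bounds and their tightness
are proved in Section~\ref{sec:proof}, and the remaining proofs are in the
appendices.

\subsection{Related Work}
Exact ensemble exponents are now known for other leakage measures
\cite{yutan,yagli} and for quantum soft covering \cite{lqz,cglq}. He,
Pradhan and Winter \cite{hpw} study soft covering of a prescribed product
distribution by arbitrary codes. They show that random coding is not tight
there and give a converse bound. For privacy amplification from a fixed
i.i.d.\ source, Li, Yao and Hayashi \cite{lyh} determine the optimal
exponent above a critical rate. In our problem the designer chooses both
the input distribution and Eve's output distribution, and neither need be a
product.

Converses for arbitrary wiretap codes include the strong converses of
\cite{htw,tw} and the finite-length bounds of Yang, Schaefer and Poor
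\cite{ysp}, which give the second-order rate when $\WM$ is deterministic.
Cheng, Hirche and Tomamichel \cite{cht} find the exact strong converse
exponent, which concerns rates above capacity.

Our converse combines Haroutunian's change of channel \cite{haroutunian}
with a change of measure in the spirit of Tyagi and Watanabe \cite{tw} and
the single-letterization of \cite{ck78}. Bounding the leakage from below by
a likelihood-ratio tail is also a known step \cite{btm,ysp,lyh}. Our direct
part uses Jensen's inequality as in \cite{hayashi11,hou}. Randomizing the
encoder so as to trade reliability for secrecy appears in
\cite[Theorem~10]{ysp}, where it reduces the leakage by a constant factor.
Our decoy has vanishing probability and changes the exponent.

\section{Notation}\label{sec:notation}
Alphabets are finite, logarithms are natural, and every letter of $\cZ$ is
reachable through $W$. We write $W_x=W(\cdot|x)$ and $w_x=\WM(\cdot|x)$.
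For an input distribution $P$, the output distribution is $PW$ and the
mutual information is $I(P,W)$. The relations $\dotle$ and $\dotge$ hold up
to factors polynomial in $n$. The binary entropy and divergence are $h$ and
$d$. For $\lambda>0$,
\[
 D_{1+\lambda}(A\|Q)=\frac1\lambda\log\sum_zA(z)^{1+\lambda}Q(z)^{-\lambda}.
\]
In an optimization over $\lambda$, the term $\lambda=0$ is zero.

The letter $V$ denotes an alternative channel to Eve, with input $x$ or
$(u,x)$. It is always required to vanish wherever $W(z|x)$ does. The
conditional divergence $D(V\|W|P)$ is then finite and continuous in
$(P,V)$. A subscript, as in $I_V(U;Z)$, indicates that $Z$ is generated by
$V$. The output $Y$ is always generated from $X$ by $\WM$.

Let $\cQ$ be the convex hull of the rows $W_x$, and for a distribution $A$
on $\cZ$ put
\[
 \Delta(A)=\min_{Q\in\cQ}D(A\|Q).
\]
This function is finite, and lower semicontinuous by compactness. It equals
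the infimum over the strictly positive $Q\in\cQ$, so it is also upper
semicontinuous. By data processing, $0\le\Delta(PV)\le D(V\|W|P)$.

For $V\colon\cX\to\cZ$, put $f_V(P)=I(P,\WM)-I(P,V)$ and
\[
 \Gamma(P,V)=\sup\{I(U;Y|T)-I_V(U;Z|T)\},
\]
where the supremum is over Markov chains $(T,U)-X-(Y,Z)$ with $X\sim P$.
Thus $\Gamma(P,V)$ is at most the secrecy capacity of $(\WM,V)$. We have
\begin{equation}\label{eq:env}
 I(U;Y|T)-I_V(U;Z|T)=\E f_V(P_{X|T})-\E f_V(P_{X|TU}).
\end{equation}
By Carath\'eodory's theorem, $|\cX|+1$ values suffice for each of $T$ and
$U$. Hence $\Gamma(\cdot,V)$ is upper semicontinuous.

\section{Secrecy under a Change of Channel}\label{sec:change}
Eve's channel behaves like $V$ with probability about
$\e^{-nD(V\|W|P)}$. A code whose leakage is smaller than this must still
hide the message on that event. It need not be fully secret over $V$,
because Eve does not know that the event has occurred. The next theorem
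quantifies the secrecy that remains.

\begin{theorem}\label{thm:change}
Let $\eta>0$. Suppose that for infinitely many $n$ there is a code of rate
$\Rs$ with $I(S;Z^n)\le\e^{-n\eta}$ and with probability of correct decoding
$\gamma_n=\e^{-o(n)}$. Then there is an input distribution $P$ such that
every $V\colon\cX\to\cZ$ with $D(V\|W|P)<\eta$ satisfies
\begin{equation}\label{eq:L}
 \Rs\le L(P,V)\triangleq\Gamma(P,V)+D(V\|W|P)-\Delta(PV).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $\ell(s,z^n)=P_{Z^n|S}(z^n|s)/P_{Z^n}(z^n)$, which is at most $|\cS|$,
and let $\cB=\{\ell>\e^2\}$. The function $t\log t-t+1$ is nonnegative, and
exceeds $t$ for $t>\e^2$. Therefore
\begin{equation}\label{eq:tail}
 P_{SZ^n}(\cB)\le\E_{P_S\times P_{Z^n}}[\ell\log\ell-\ell+1]
 =I(S;Z^n)\le\e^{-n\eta}.
\end{equation}

The pairs $(s,x^n)$ with $\WM^n(\cD_s|x^n)\ge\gamma_n/2$ have total
probability at least $\gamma_n/2$. So for some type $P_n$, the set $\cA$ of
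such pairs with $x^n$ of type $P_n$ has probability $a_n=\e^{-o(n)}$. Pass
to a subsequence along which $P_n$ converges, and call the limit $P$. Fix
$V$ with $D(V\|W|P)<\eta$. Let $(\tilde S,\tilde X^n)$ have the law of
$(S,X^n)$ conditioned on $\cA$. Generate $\tilde Y^n$ and $\tilde Z^n$ from
$\tilde X^n$ through independent channels $\WM^n$ and $V^n$.

\emph{Bob's information.}
Every value of $\tilde S$ has probability at most $1/(a_n|\cS|)$, so
$H(\tilde S)\ge n\Rs-o(n)$. The blowing-up lemma \cite[Ch.~5]{ckbook} gives
$l_n=o(n)$ with the following property: if
$\WM^n(\cD|x^n)\ge\gamma_n/2$, then the Hamming $l_n$-neighborhood of $\cD$
has probability $1-o(1)$, uniformly in $x^n$ and $\cD$. The decoding sets
are disjoint, so each $y^n$ lies in at most $\e^{o(n)}$ of their
neighborhoods. Fano's inequality for lists gives
$H(\tilde S|\tilde Y^n)=o(n)$. Thus
\begin{equation}\label{eq:bob}
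 I(\tilde S;\tilde Y^n)\ge n\Rs-o(n).
\end{equation}

\emph{Eve's information.}
Choose $\eta'$ strictly between $D(V\|W|P)$ and $\eta$. Given
$\tilde X^n$, the variable
$\log[V^n(\tilde Z^n|\tilde X^n)/W^n(\tilde Z^n|\tilde X^n)]$ is a sum of
bounded independent terms and has mean $nD(V\|W|P_n)$. It is at most
$n\eta'$ with probability $1-o(1)$. By \eqref{eq:tail},
\[
 P_{\tilde S\tilde Z^n}(\cB)\le o(1)+a_n^{-1}\e^{n\eta'}P_{SZ^n}(\cB)=o(1).
\]
Consequently
$\E\log\ell(\tilde S,\tilde Z^n)\le2+o(1)\log|\cS|=o(n)$. Data processing
gives
$D(P_{\tilde S\tilde Z^n}\|P_{SZ^n})\le nD(V\|W|P_n)-\log a_n$. Hence
\begin{align}
 I(\tilde S;\tilde Z^n)+D(P_{\tilde Z^n}\|P_{Z^n})
 &\le D(P_{\tilde S\tilde Z^n}\|P_S\times P_{Z^n})\nonumber\\
 &=D(P_{\tilde S\tilde Z^n}\|P_{SZ^n})+\E\log\ell(\tilde S,\tilde Z^n)
 \nonumber\\
 &\le nD(V\|W|P_n)+o(n).\label{eq:eve}
\end{align}
For any encoder, $P_{Z_i|Z^{i-1}=z^{i-1}}$ belongs to the convex set $\cQ$.
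The laws of the $\tilde Z_i$ average to $P_nV$. The chain rule and the joint
convexity of divergence therefore give
\begin{equation}\label{eq:delta}
 D(P_{\tilde Z^n}\|P_{Z^n})\ge n\Delta(P_nV).
\end{equation}

\emph{Single-letterization.}
Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else.
Put $T=(J,\tilde Y^{J-1},\tilde Z_{J+1}^n)$. Then $\tilde X_J\sim P_n$, and
$(T,\tilde S)-\tilde X_J-(\tilde Y_J,\tilde Z_J)$ is a Markov chain. By the
Csisz\'ar--K\"orner identity \cite{ck78},
\[
 I(\tilde S;\tilde Y^n)-I(\tilde S;\tilde Z^n)
 =n\bigl[I(\tilde S;\tilde Y_J|T)-I(\tilde S;\tilde Z_J|T)\bigr]
 \le n\Gamma(P_n,V).
\]
With \eqref{eq:bob}--\eqref{eq:delta}, this yields $\Rs\le L(P_n,V)+o(1)$.
Since $L(\cdot,V)$ is upper semicontinuous, \eqref{eq:L} follows.
\end{IEEEproof}

\section{Optimal Secrecy Exponents}\label{sec:main}
\subsection{Main Result}
For $\lambda>0$ let
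$\Lambda_\lambda(P,V)=(1+1/\lambda)D(V\|W|P)-\Delta(PV)$, and define
\begin{align}
 C_\lambda&=\max_P\ \max_{Q\in\cQ}
 \Bigl\{I(P,\WM)-\sum_xP(x)D_{1+\lambda}(W_x\|Q)\Bigr\},\label{eq:C}\\
 \lC_\lambda&=\sup_{P_{UX}}\ \min_{V\colon\cU\times\cX\to\cZ}
 \{I(U;Y)-I_V(U;Z)+\Lambda_\lambda(P_{UX},V)\},\label{eq:lC}\\
 \uC_\lambda&=\sup_P\ \inf_{V\colon\cX\to\cZ}
 \{\Gamma(P,V)+\Lambda_\lambda(P,V)\}.\label{eq:uC}
\end{align}
All three are nonincreasing in $\lambda$. We show in
Section~\ref{sec:prelim} that
\begin{equation}\label{eq:order}
 C_\lambda\le\lC_\lambda\le\uC_\lambda\le\Cs.
\end{equation}
The optimization over $Q$ in \eqref{eq:C} is the one that defines Augustin's
information \cite{csiszar95}, restricted to the distributions that Alice
can produce at Eve's output.

\begin{theorem}\label{thm:bounds}
Let $(\WM,W)$ be any wiretap channel and let $0<\Rs<\Cs$.
\begin{enumerate}[(i)]
\item We have
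\begin{equation}\label{eq:lower}
 \eta^*(\Rs)\ge\sup_{0\le\lambda\le1}\lambda(\lC_\lambda-\Rs).
\end{equation}
This remains true if we require a vanishing maximal error probability and
maximize the leakage over all message distributions.
\item If $\Rs>\inf_\lambda\uC_\lambda$, then
\begin{equation}\label{eq:upper}
 \eta^*(\Rs)\le\sup_{\lambda\ge0}\lambda(\uC_\lambda-\Rs).
\end{equation}
This remains true with $\limsup$ in Definition~\ref{def:eta}, and if Bob
need only be correct with probability $\e^{-o(n)}$.
\end{enumerate}
\end{theorem}

Recall that the pair $(\WM,W)$ is \emph{degraded} if $W=\WM K$ for a
stochastic matrix $K$, and \emph{more capable} if $f_W\ge0$. Degraded pairs
are more capable, and for more capable pairs $\Cs=\max_Pf_W(P)$.

\begin{definition}\label{def:regular}
The pair is \emph{regular} if $|\cX|\ge2$, both matrices have positive
entries, the rows of $W$ are distinct, and:
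\begin{enumerate}[(a)]
\item for some $\theta<1$, $I(P,W)\le\theta I(P,\WM)$ for all $P$;
\item $f_W$ has a unique maximizer $P^*$, and its Hessian at $P^*$ is
negative definite on the zero-sum vectors supported on
\[
 \cX_0=\{x\colon D(w_x\|P^*\WM)-D(W_x\|P^*W)=f_W(P^*)\}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:exact}
Let $0<\Rs<\Cs$.
\begin{enumerate}[(i)]
\item Suppose that $\WM$ is deterministic and $W$ is arbitrary. Then for
every $\lambda>0$,
\[
 \lC_\lambda=\uC_\lambda
 =\max_P\min_{V\colon\cX\to\cZ}\{H_V(Y|Z)+\Lambda_\lambda(P,V)\},
\]
and \eqref{eq:lower} is an equality for $\Rs>\uC_1$. Moreover,
$\uC_1<\Cs$ unless some input distribution maximizing $H_W(Y|Z)$ makes
$P_{Y|Z}(Y|Z)$ almost surely a function of $X$.
\item Suppose that the pair is regular. Then there is $\lambda_0\in(0,1]$
such that $C_\lambda=\uC_\lambda<\Cs$ for $0<\lambda\le\lambda_0$. For all
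$\Rs>C_{\lambda_0}$, \eqref{eq:headline} holds, that is,
\[
 \eta^*(\Rs)=\max_{0\le\lambda\le1}\lambda(C_\lambda-\Rs).
\]
\end{enumerate}
\end{theorem}

Regularity excludes only a null set of degraded or more capable pairs.

\begin{theorem}\label{thm:generic}
Fix alphabets with at least two letters each. For Lebesgue-almost every
$(\WM,K)$, the degraded pair $(\WM,\WM K)$ is regular. Also,
Lebesgue-almost every more capable pair $(\WM,W)$ is regular.
\end{theorem}

Theorem~\ref{thm:generic} is proved in Appendix~\ref{app:generic}. For the
standard symmetric channels the range of rates can be given explicitly
(see Appendix~\ref{app:examples}).

\begin{corollary}\label{cor:examples}
Let $0<\Rs<\Cs$.
\begin{enumerate}[(i)]
\item Let $\WM$ and $W$ be binary symmetric channels with crossover
probabilities $0\le p_{\rm M}<p<1/2$, and put
$v=p-(\Cs-\Rs)/\log\frac{1-p}{p}$. If $v>p_{\rm M}$ and
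$v\ge p^2/(p^2+(1-p)^2)$, then $\eta^*(\Rs)=d(v\|p)$.
\item Let $\WM$ and $W$ be $q$-ary erasure channels with erasure
probabilities $0\le p_{\rm M}<p<1$, and put $v=p_{\rm M}+\Rs/\log q$. If
$v\ge p/(p+q(1-p))$, then $\eta^*(\Rs)=d(v\|p)$.
\end{enumerate}
\end{corollary}

For crossover probabilities $0.05$ and $0.11$, part (i) covers all rates
from $0.033$ bits up to $\Cs\approx0.214$ bits. Part (ii) covers
\emph{every} rate when $p_{\rm M}\ge p/(p+q(1-p))$. This holds, for
instance, for binary erasure channels with $p=1/2$ and $p_{\rm M}\ge1/3$.

\subsection{Comparison of Exponents}
For input distribution $P$ and binning rate $R>I(P,W)>0$, the exact
ensemble exponents of \cite{btm} are
\begin{align*}
 E^{\rm iid}(P,R)&=\max_{0\le\lambda\le1}\Bigl\{\lambda R
 -\log\sum_xP(x)\e^{\lambda D_{1+\lambda}(W_x\|PW)}\Bigr\},\\
 E^{\rm cc}(P,R)&=\min_V\{D(V\|W|P)+[R-g(V)]^+\},
\end{align*}
where
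\[
 g(V)=\sum_{x,z}P(x)V(z|x)\log W(z|x)+H(PV)
 +\min_{V'\colon PV'=PV}D(V'\|W|P).
\]
They are used with $R\le I(P,\WM)-\Rs$. With a prefix channel $P_{X|U}$,
they are evaluated for $P_U$ and $P_{Z|U}$, with $R\le I(U;Y)-\Rs$. Define
\[
 E(P,Q,R)=\sup_{0\le\lambda\le1}
 \lambda\Bigl[R-\sum_xP(x)D_{1+\lambda}(W_x\|Q)\Bigr].
\]
By \eqref{eq:order} and \eqref{eq:lower}, $\eta^*(\Rs)\ge E(P,Q,R)$ for
\emph{every} $Q\in\cQ$ whenever $R\le I(P,\WM)-\Rs$.

\begin{theorem}\label{thm:compare}\
\begin{enumerate}[(i)]
\item For all $P$ and $R$,
$\max\{E^{\rm iid}(P,R),E^{\rm cc}(P,R)\}\le E(P,PW,R)$.
\item Let $\WM$ be the noiseless binary channel, and let $W$ be a Z-channel
with $W(0|0)=1$ and $0<W(0|1)<1$. For every $0<\Rs<\Cs$, $\eta^*(\Rs)$ is
strictly larger than the supremum of the two ensemble exponents over all
$P_{UX}$ and all $R\le I(U;Y)-\Rs$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:compare}. In the setting of
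Corollary~\ref{cor:examples}, by contrast, the optimum is attained at uniform
$P$ and $Q=PW$, where $E(P,PW,R)=E^{\rm iid}(P,R)$. There the i.i.d.\
exponent cannot be improved by any code.

\section{Proof of Theorems~\ref{thm:bounds} and~\ref{thm:exact}}
\label{sec:proof}
\subsection{Preliminaries}\label{sec:prelim}
If $Q$ is positive on the support of $W_x$, the Gibbs variational formula
gives
\begin{equation}\label{eq:gibbs}
 \lambda D_{1+\lambda}(W_x\|Q)=\max_{V_x}
 \Bigl\{\lambda\sum_zV_x(z)\log\frac{W_x(z)}{Q(z)}-D(V_x\|W_x)\Bigr\},
\end{equation}
with maximizer
\begin{equation}\label{eq:tilt}
 V_x(z)\propto W_x(z)^{1+\lambda}Q(z)^{-\lambda}.
\end{equation}
Take $U=X$ in \eqref{eq:lC}. For $Q\in\cQ$ we have
$\Delta(PV)\le D(PV\|Q)$, so
\[
 -I(P,V)+\Lambda_\lambda(P,V)
 \ge\frac1\lambda D(V\|W|P)-\sum_{x,z}P(x)V_x(z)\log\frac{W_x(z)}{Q(z)}
 \ge-\sum_xP(x)D_{1+\lambda}(W_x\|Q).
\]
This is the first inequality in \eqref{eq:order}. The second follows by
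restricting $V$ in \eqref{eq:lC} to depend on $x$ only. The third follows by
taking $V=W$.

\begin{lemma}\label{lem:convex}
The function $L(P,V)$ in \eqref{eq:L} is convex in $V$.
\end{lemma}
\begin{IEEEproof}
Fix $P_{TUX}$. Expanding in entropies gives
\[
 D(V\|W|P)-I_V(U;Z|T)-\Delta(PV)
 =I_V(X;Z|T,U)+I_V(T;Z)
 +\sup_{Q\in\cQ,\,Q>0}\E_V\log\frac{Q(Z)}{W(Z|X)}.
\]
Mutual information is convex in the channel, and the last term is a
supremum of linear functions of $V$. Adding $I(U;Y|T)$ and taking the
supremum over $P_{TU|X}$ preserves convexity.
\end{IEEEproof}

\subsection{Achievability}
Fix $P_{UX}$ and $\lambda\in(0,1]$. We may assume $I(U;Y)>\Rs$, since
otherwise the choice $V=W$ shows that the minimum in \eqref{eq:lC} is at
most $\Rs$. Fix $0<R<I(U;Y)-\Rs$, put $M=\lceil\e^{nR}\rceil$, and take
joint types $P_n\to P_{UX}$.

\emph{The decoy.}
For each type $A$ on $\cZ$, choose an input distribution $P_A$ with
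$D(A\|P_AW)=\Delta(A)$. To send the decoy, Alice picks a type $A$ uniformly
and sends an i.i.d.\ $P_A$ sequence. The resulting distribution $\Phi_0$ at
Eve satisfies
\begin{equation}\label{eq:decoy}
 \Phi_0(z^n)\dotge\e^{-n[H(A)+\Delta(A)]}
 \qquad\text{for every $z^n$ of type $A$}.
\end{equation}
The decoy gives an atypical output a likely explanation that has nothing to
do with the message.

\emph{The code.}
Draw codewords $U^n_{s,j}$, for $1\le s\le2|\cS|$ and $1\le j\le M$,
independently and uniformly from the type class of the $U$-marginal of
$P_n$. Given $s$, Alice sends the decoy with probability $1/n$. Otherwise
she picks $j$ uniformly and sends a uniformly chosen $x^n$ whose joint type
with $U^n_{s,j}$ is $P_n$.

Bob looks for a unique codeword whose joint type with $Y^n$ is within
$\delta$ of $P_{UY}$. If the decoy is not sent, the chosen codeword passes
this test with probability $1-o(1)$. Any other codeword passes with
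probability $\dotle\e^{-n[I(U;Y)-\delta']}$, where $\delta'\to0$ as
$\delta\to0$. For small $\delta$, the expected error probability of a
message is therefore some $\epsilon_n\to0$.

\emph{The leakage.}
Let $\tilde W(z^n|u^n)$ be the channel from a codeword to Eve's output. Given
$s$, Eve's output has distribution
\[
 \Phi_s=\frac{1-1/n}{M}\sum_{j=1}^M\tilde W(\cdot|U^n_{s,j})+\frac1n\Phi_0.
\]
Its mean $\Psi$ does not depend on $s$, and $\Psi\ge\Phi_0/n>0$. Put
$\ell=\Phi_s/\Psi$. By symmetry in $j$,
\[
 \E D(\Phi_s\|\Psi)=\Bigl(1-\frac1n\Bigr)\sum_{z^n}
 \E\bigl[\tilde W(z^n|U^n_{s,1})\log\ell(z^n)\bigr]
 +\frac1n\sum_{z^n}\Phi_0(z^n)\E\log\ell(z^n).
\]
The last sum is nonpositive, because $\E\ell(z^n)=1$. In the first sum,
apply Jensen's inequality conditionally on $U^n_{s,1}$, using
\[
 \E[\ell(z^n)|U^n_{s,1}]\le1+\frac{n\tilde W(z^n|U^n_{s,1})}{M\Phi_0(z^n)}.
\]
Since $\log(1+t)\le t^\lambda/\lambda$ for $\lambda\le1$, we obtain
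\begin{equation}\label{eq:oneshot}
 \E D(\Phi_s\|\Psi)\le\frac1\lambda\Bigl(\frac nM\Bigr)^{\lambda}
 \E\sum_{z^n}\tilde W(z^n|U^n_{s,1})^{1+\lambda}\Phi_0(z^n)^{-\lambda}.
\end{equation}

Fix a codeword $u^n$. The distribution $\tilde W(\cdot|u^n)$ is invariant
under permutations that fix $u^n$, so it is constant on each conditional
type class $\cT$ given $u^n$. Among the conditional types
$V\colon\cU\times\cX\to\cZ$ that induce $\cT$, take one with the least
$D(V\|W|P_n)$; if there is none, $\cT$ has probability zero. The method of
types gives
\[
 \tilde W(\cT|u^n)\dotle\e^{-nD(V\|W|P_n)},\qquad
 |\cT|\dotge\e^{nH_V(Z|U)}.
\]
By \eqref{eq:decoy}, the contribution of $\cT$ to the sum in
\eqref{eq:oneshot} is
\[
 \dotle\ \tilde W(\cT|u^n)^{1+\lambda}|\cT|^{-\lambda}
 \e^{n\lambda[H(P_nV)+\Delta(P_nV)]}
 \ \dotle\ \e^{-n\lambda[\Lambda_\lambda(P_n,V)-I_V(U;Z)]}.
\]
There are polynomially many classes, and the last exponent is uniformly
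continuous in $(P_n,V)$. Hence $\bar D_n=\E D(\Phi_s\|\Psi)$ satisfies
\[
 \liminf_{n\to\infty}-\frac1n\log\bar D_n
 \ge\lambda\Bigl[R+\min_V\{\Lambda_\lambda(P_{UX},V)-I_V(U;Z)\}\Bigr].
\]

\emph{Expurgation.}
By Markov's inequality, with probability at least $1/2$ a given message has
both error probability at most $4\epsilon_n$ and
$D(\Phi_s\|\Psi)\le4\bar D_n$. Some codebook therefore contains $|\cS|$ such
messages, and we keep these. For every distribution on them,
\[
 I(S;Z^n)\le\max_sD(\Phi_s\|\Psi)\le4\bar D_n.
\]
Letting $R\uparrow I(U;Y)-\Rs$ and optimizing over $P_{UX}$ and $\lambda$
proves Theorem~\ref{thm:bounds}(i).

\begin{remark*}
Unlike the encoders of \cite{btm}, ours is not uniform on a sub-code. For
$U=X$ it has the same entropy rate, since
$H(X^n|S=s)\le\log M+\log(2|\cX|)$. Sending the decoy with probability
$\e^{-na}$ instead of $1/n$ makes the error probability exponentially small
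and costs at most $a$ in the secrecy exponent.
\end{remark*}

\subsection{Converse}
Let $\eta>0$ satisfy the hypothesis of Theorem~\ref{thm:change}, and take the
distribution $P$ that it provides. By Lemma~\ref{lem:convex}, the set
\[
 \{(a,b)\colon a\ge D(V\|W|P)\text{ and }b\ge L(P,V)\text{ for some }V\}
\]
is convex. It does not meet the quadrant $\{a<\eta,\ b<\Rs\}$. So there are
$\alpha,\beta\ge0$, not both zero, with
\[
 \alpha[D(V\|W|P)-\eta]+\beta[L(P,V)-\Rs]\ge0\qquad\text{for all }V.
\]
Taking $V=W$ shows that $\beta>0$. If $\alpha=0$, then $\uC_\lambda\ge\Rs$
for every $\lambda$, contrary to assumption. With $\lambda=\beta/\alpha$ we
get
\[
 \eta\le\lambda\Bigl[\inf_V\{L(P,V)+D(V\|W|P)/\lambda\}-\Rs\Bigr]
 \le\lambda(\uC_\lambda-\Rs).
\]
This proves Theorem~\ref{thm:bounds}(ii).

\subsection{Derivation of the Exponent for Each Class}
If $\Rs>\uC_{\lambda_0}$ for some $\lambda_0\le1$, then \eqref{eq:upper}
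applies, and its terms with $\lambda\ge\lambda_0$ are negative. In view of
\eqref{eq:order} and \eqref{eq:lower}, it therefore suffices to prove the
statements of Theorem~\ref{thm:exact} about $\uC_\lambda$.

\subsubsection{Deterministic main channel}
We have
\[
 I(U;Y|T)-I_V(U;Z|T)\le I_V(U;Y|Z,T)\le H_V(Y|Z),
\]
with equality throughout for constant $T$ and $U=Y$. So
$\Gamma(P,V)=H_V(Y|Z)$. This $U$ is a function of $X$, so letting $V$ depend
on it changes nothing. Hence $\lC_\lambda=\uC_\lambda$, and the extrema are
attained by continuity.

Suppose $\uC_1=\Cs$, and let $P$ attain $\uC_1$. Then $P$ maximizes
$H_W(Y|Z)$, and $V=W$ attains the inner minimum. Take $x$ with $P(x)>0$, and
let $y$ be its image under $\WM$. Replace $W_x$ by $W_x+t\xi$, where $\xi$
has zero sum and is supported on the support of $W_x$. Then
$\Lambda_1=O(t^2)$, so the derivative of $H_V(Y|Z)$ at $t=0$ must vanish.
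That derivative is $-P(x)\sum_z\xi(z)\log P_{Y|Z}(y|z)$. Thus
$P_{Y|Z}(y|\cdot)$ is constant on the support of $W_x$, which proves
part (i).

\subsubsection{Regular pairs}
Let $(P_\lambda,Q_\lambda)$ attain \eqref{eq:C}, and let $V=V_\lambda$ be
the channel \eqref{eq:tilt} with $Q=Q_\lambda$. The members of $\cQ$ are
bounded away from zero. So as $\lambda\to0$ we have $V\to W$, and the
objective in \eqref{eq:C} converges uniformly to $f_W(P)-D(PW\|Q)$. It
follows that $P_\lambda\to P^*$ and $Q_\lambda\to P^*W$. We bound
\eqref{eq:uC} by using this one channel $V$ for every $P$.

First, $f_V\ge0$ when $V$ is close enough to $W$. To see this, put
$\psi(P)=H(PV)-H(PW)$. Its Hessian tends to zero uniformly as $V\to W$. With
$\delta_x$ denoting a point mass, Taylor's theorem gives, uniformly in $P$,
\[
 |I(P,V)-I(P,W)|=\Bigl|\psi(P)-\sum_xP(x)\psi(\delta_x)\Bigr|
 \le o(1)\sum_xP(x)\|\delta_x-P\|_2^2
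 =o(1)\sum_{x\ne x'}P(x)P(x').
\]
Pinsker's inequality gives
$I(P,W)\ge\frac14\sum_{x,x'}P(x)P(x')\|W_x-W_{x'}\|_2^2$. The rows are
distinct, so $I(P,V)\le(1+o(1))I(P,W)$. Now
Definition~\ref{def:regular}(a) gives $f_V\ge0$.

Second, we bound $\Delta$ from below by a linear function. Let
$r=P_\lambda V/Q_\lambda$. The gradient of
$\sum_xP_\lambda(x)D_{1+\lambda}(W_x\|Q)$ at $Q=Q_\lambda$ is $-r$. Since
$Q_\lambda$ minimizes this function on $\cQ$, we have
\begin{equation}\label{eq:kkt}
 \sum_zQ(z)r(z)\le\sum_zQ_\lambda(z)r(z)=1\qquad\text{for all }Q\in\cQ.
\end{equation}
The log-sum inequality then gives $\Delta(A)\ge\sum_zA(z)\log r(z)$ for
every $A$.

Define
\begin{align}
 F_\lambda(P)&=f_V(P)+(1+1/\lambda)D(V\|W|P)-\sum_z(PV)(z)\log r(z)
 \label{eq:F1}\\
 &=I(P,\WM)-\sum_xP(x)D_{1+\lambda}(W_x\|Q_\lambda)+D(PV\|P_\lambda V),
 \label{eq:F2}
\end{align}
where the equality follows from \eqref{eq:gibbs}. The last two terms of
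\eqref{eq:F1} are linear in $P$. By \eqref{eq:env} and the two facts just
proved,
\[
 I(U;Y|T)-I_V(U;Z|T)+\Lambda_\lambda(P,V)\le\E F_\lambda(P_{X|T}).
\]
Hence $\uC_\lambda\le\max_PF_\lambda(P)$ for small $\lambda$.

Call $P$ \emph{stationary} for a function on the simplex if no feasible
directional derivative at $P$ is positive. The last term of \eqref{eq:F2}
vanishes to first order at $P_\lambda$, and the rest is maximized there. So
$P_\lambda$ is stationary for $F_\lambda$, and
$F_\lambda(P_\lambda)=C_\lambda$. By \eqref{eq:F2}, $F_\lambda\to f_W$
uniformly together with its first two derivatives. The global maximizers of
$F_\lambda$ are therefore also stationary points that tend to $P^*$.

It remains to see that $F_\lambda$ has only one stationary point in a fixed
small neighborhood of $P^*$. For $x\notin\cX_0$, the derivative of $f_W$ at
$P^*$ in the direction of $\delta_x$ is negative. For small $\lambda$ the
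same holds for $F_\lambda$ throughout such a neighborhood. At a stationary
point this derivative is zero for every $x$ in the support, so the
stationary points in the neighborhood are supported on $\cX_0$. On that
face, $F_\lambda$ is strictly concave near $P^*$ by
Definition~\ref{def:regular}(b), so there is at most one. Thus $P_\lambda$
is the global maximizer, and $\uC_\lambda\le C_\lambda$ for small
$\lambda$.

Finally, suppose $C_\lambda=\Cs$. Then $P_\lambda=P^*$, and
$D_{1+\lambda}(W_x\|Q_\lambda)=D(W_x\|Q_\lambda)$ on the support of $P^*$.
For positive distributions this forces $W_x=Q_\lambda$. But $\Cs>0$, so the
support has at least two letters, and their rows are distinct. This
contradiction proves part (ii). \hfill\IEEEQED

\section{Conclusion and Discussion}\label{sec:concl}
We have determined the optimal secrecy exponent at high rates for almost all
degraded and more capable wiretap channels, and for deterministic main
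channels outside a zero-variance case. The optimal codes choose the codeword
composition $P$ and Eve's reference distribution $Q$ separately. Neither
ensemble of \cite{btm} has this freedom.

Two questions remain open. The first concerns channels that need a
randomizing prefix or time sharing. In \eqref{eq:lC} the channel $V$ may
depend on the auxiliary variable, while in \eqref{eq:uC} it may not. The
auxiliary variables in the proof of Theorem~\ref{thm:change} contain Bob's
outputs, and letting $V$ depend on them breaks the Markov chain used there.

The second concerns low rates, where \eqref{eq:lower} is not tight in
general. Let $\WM$ be noiseless, let $W$ be binary symmetric with crossover
probability $0<p<1/2$, and put $\rho=1-2p$. Using a binary symmetric $V$ in
Theorem~\ref{thm:exact}(i), the right side of \eqref{eq:lower} is at most
\[
 \min_v\{h(v)+2d(v\|p)\}=\log\frac2{1+\rho^2}.
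\]
Now use Wyner's coset coding, with $X^n$ uniform on $\{x^n\colon Gx^n=s\}$.
Choose $G$ to generate a binary linear code of rate $\Rs$ and relative
distance $\delta$. By Parseval's identity, the $\chi^2$-divergence of
$P_{Z^n|S=s}$ from the uniform distribution is $\sum_c\rho^{2|c|}$, where
$c$ runs over the nonzero codewords and $|c|$ is the Hamming weight. So
$\eta^*(\Rs)\ge2\delta\log(1/\rho)-\Rs$. The Gilbert--Varshamov bound allows
$\delta\to1/2$ as $\Rs\to0$, and $1/\rho>2/(1+\rho^2)$. Some restriction on
the rate in Theorem~\ref{thm:exact} is therefore necessary.

\appendices
\section{Proof of Theorem~\ref{thm:generic}}\label{app:generic}
After discarding null sets, all matrices have positive entries and both
channels have distinct rows. We use Fubini's theorem freely. A level set of
a strictly convex or strictly concave function is null, because it meets
each line in at most two points.

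\subsection{Degraded Pairs}
Fix $K$ and write $K=\theta K'+(1-\theta)K_0$, where $0<\theta<1$, both
matrices are stochastic, and $K_0$ has equal rows. Convexity and data
processing give condition (a). Let $\phi(w)=H(w)-H(wK)$. For zero-sum $\xi$,
the Cauchy--Schwarz inequality gives
\[
 \sum_z\frac{(\xi K)(z)^2}{(wK)(z)}\le\theta\sum_y\frac{\xi(y)^2}{w(y)},
\]
so $\phi$ has a negative definite Hessian on the simplex. Hence
$f_W(P)=\phi(P\WM)-\sum_xP(x)\phi(w_x)$ is concave.

Take a maximizer $P^*$. By the definition of $\cX_0$, the function $\phi$
agrees with a single linear functional at all rows $w_x$ with $x\in\cX_0$.
For almost every $\WM$, any $|\cY|$ or fewer rows are linearly independent.
Any $|\cY|$ rows then determine such a functional, and the set on which
$\phi$ agrees with it is null. So for almost every $\WM$ we have
$|\cX_0|\le|\cY|$, and these rows are independent. The Hessian of $f_W$ is
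then negative definite on the whole face $\cX_0$. By concavity every
maximizer lies on this face, and condition (b) follows.

\subsection{More Capable Pairs}
For fixed $\WM$, the set of $W$ with $f_W\ge0$ is convex, so its boundary is
null. An interior point can be written as $\theta W'+(1-\theta)W''$, where
$\theta<1$, $W'$ is in the set and $W''$ has equal rows. This gives (a). In
particular, $\max f_W>0$, and no maximizer is a point mass. For (b) we fix
$W$, vary $\WM$, and use the following lemma.

\begin{lemma}\label{lem:rigid}
Let $P$ not be a point mass, let $q=P\WM$, let $\mu\ne0$ be a zero-sum vector
on $\cX$, and let $\sigma\in\{0,1\}$. There is no function $b$ on $\cY$ such
that $\mu\WM/q=\int_0^b\e^{\sigma t}\,dt$ and, for every $x$,
\[
 \mu_x\log(w_x/q)-(P(x)+\sigma\mu_x)b\quad\text{is constant on }\cY.
\]
\end{lemma}
\begin{IEEEproof}
If $b$ is constant, then $w_x=q$ for the two or more letters with
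$\mu_x\ne0$, which is impossible. So $b$ takes two values $b_1<b_2$, and
$\mu_x=0$ implies $P(x)=0$. For $\mu_x\ne0$ we have
$w_x=qa_x\e^{t_xb}$, with $a_x>0$ and $t_x=\sigma+P(x)/\mu_x$. Summing over
these letters, put
\[
 A(s)=\sum_xP(x)a_x\e^{t_xs},\qquad
 B(s)=\sum_x\mu_xa_x\e^{t_xs}-\int_0^s\e^{\sigma t}\,dt.
\]
At $b_1$ and $b_2$ we have $A=1$ and $B=0$. Also
$(\e^{-\sigma s}B)'=\e^{-\sigma s}(A-1)$. By Rolle's theorem, $A=1$ at a
third point. However, at most one row equals $q$, so $t_x\ne0$ for some $x$
with $P(x)>0$. Thus $A$ is strictly convex, a contradiction.
\end{IEEEproof}

\emph{Uniqueness.}
The function $\WM\mapsto\max_Pf_W(P)$ is locally Lipschitz, hence
differentiable almost everywhere. Where it is differentiable, its gradient
equals that of $I(P,\WM)$ for every maximizer $P$. Row $x$ of the latter is
$P(x)\log(w_x/P\WM)$, modulo constants. Two maximizers $P\ne P'$ would
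contradict Lemma~\ref{lem:rigid} with $\sigma=1$, $\mu=P'-P$ and
$b=\log(P'\WM/P\WM)$.

\emph{Nondegeneracy.}
Fix $\cA\subseteq\cX$ with $|\cA|\ge2$, and let $P$ have support $\cA$. Take
a zero-sum $\mu\ne0$ supported on $\cA$. The derivative of $f_W$ in the
direction $\mu$ depends on $\WM$ through $\sum_x\mu_xD(w_x\|q)$, where
$q=P\WM$. Row $x$ of its gradient in $\WM$ is
$\mu_x\log(w_x/q)-P(x)\mu\WM/q$, modulo constants. This gradient is nonzero
by Lemma~\ref{lem:rigid} with $\sigma=0$. So the map from $(P,\WM)$ to the
gradient of $f_W$ along the face $\cA$ is a submersion. By the parametric
form of Sard's theorem, for almost every $\WM$ all critical points in the
relative interior of this face have a nonsingular Hessian along the face.

These critical points are isolated, hence countable, and they depend only on
the rows in $\cA$. For each of them and each $x\notin\cA$, the equation
$D(w_x\|P\WM)-D(W_x\|PW)=f_W(P)$ confines $w_x$ to a null set. Almost
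everywhere, then, $\cX_0$ is the support of $P^*$, and the Hessian on that
face is nonsingular. It is negative definite because $P^*$ is a maximizer.
\hfill\IEEEQED

\section{Proof of Corollary~\ref{cor:examples}}\label{app:examples}
In both parts $p_{\rm M}<v<p$. For $v'\in(p_{\rm M},v)$, let $V$ be the
channel of the same family with parameter $v'$. Then $D(V\|W|P)=d(v'\|p)$
for every $P$.

In part (i), the secrecy capacity of $(\WM,V)$ is $h(v')-h(p_{\rm M})$, so
\[
 L(P,V)\le h(v')-h(p_{\rm M})+d(v'\|p)
 =\Cs-(p-v')\log\frac{1-p}{p}<\Rs.
\]
In part (ii), every $Q\in\cQ$ gives the erasure symbol probability $p$.
Hence $\Delta(PV)\ge d(v'\|p)$, and
$L(P,V)\le(v'-p_{\rm M})\log q<\Rs$. In both parts
Theorem~\ref{thm:change} gives $\eta^*(\Rs)\le d(v'\|p)$, and we let
$v'\uparrow v$.

For the lower bound, take $P$ uniform and $Q=PW$. The hypotheses say that
the channel $V$ with parameter $v$ has the form \eqref{eq:tilt} for some
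$\lambda\in(0,1]$. The sum $\sum_zV_x(z)\log(W_x(z)/Q(z))$ equals
$\log2-h(v)-d(v\|p)$ in (i), and $(1-v)\log q$ in (ii). In both cases this
is $I(P,\WM)-\Rs$. By \eqref{eq:gibbs},
$\lambda(C_\lambda-\Rs)\ge d(v\|p)$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:compare}}\label{app:compare}
\subsection{Proof of (i)}
The bound on $E^{\rm iid}$ is Jensen's inequality for the logarithm. For
$E^{\rm cc}$, data processing gives $D(V'\|W|P)\ge D(PV\|PW)$ whenever
$PV'=PV$. Hence
\[
 g(V)\ge\sum_{x,z}P(x)V(z|x)\log\frac{W(z|x)}{(PW)(z)}.
\]
Substitute this into $E^{\rm cc}$ and write
$[a]^+=\max_{0\le\lambda\le1}\lambda a$. The resulting function is convex in
$V$ and linear in $\lambda$. Exchanging the minimum and the maximum and
applying \eqref{eq:gibbs} gives $E(P,PW,R)$.

\subsection{Proof of (ii)}
For any input distribution $\pi$,
\[
 \sum_z(\pi W)(z)^{1+\lambda}Q(z)^{-\lambda}
 \ge\sum_x\pi(x)^{1+\lambda}\e^{\lambda D_{1+\lambda}(W_x\|Q)}.
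\]
By Jensen's inequality,
$D_{1+\lambda}(\pi W\|Q)\ge\sum_x\pi(x)D_{1+\lambda}(W_x\|Q)-H(\pi)$. Apply
part (i) to the prefixed channel, and use this bound with $\pi=P_{X|U=u}$.
Since $I(U;Y)+H(X|U)=H(X)$, all the ensemble exponents in question are at
most
\[
 E^\circ=\max_{P,\ 0\le\lambda\le1}
 \lambda\Bigl[H(P)-\Rs-\sum_xP(x)D_{1+\lambda}(W_x\|PW)\Bigr].
\]
The objective is continuous, because
$0\le D_{1+\lambda}(W_x\|PW)\le-\log P(x)$. Its maximum is positive since
$\Rs<\Cs$. So at a maximizer $\lambda>0$ and $P$ has full support.

The point $Q=PW$ is then interior to the segment $\cQ$. Suppose that it
minimized $\sum_xP(x)D_{1+\lambda}(W_x\|Q)$. The gradient computed before
\eqref{eq:kkt} would be constant in $z$, which means $PV=PW$ for the channel
$V$ in \eqref{eq:tilt}. Since $V_0=W_0$, this gives $V_1=W_1$, and hence
$W_1=PW$. That is false, as $P(0)>0$. Therefore
$\eta^*(\Rs)\ge\lambda(C_\lambda-\Rs)>E^\circ$. \hfill\IEEEQED

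\end{document}
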